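\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\tcmc}{\tau_{\mathrm{cmc}}}

\title{CMC time without barriers: Flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a maximal globally hyperbolic flat spacetime of
dimension $n\geq3$ with compact Cauchy hypersurfaces has a unique, analytic
foliation by Cauchy hypersurfaces of constant mean curvature. Unless the
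spacetime is a metric product, the mean curvature is a time function, and its
inverse agrees with the cosmological time up to sign and a factor $n-1$. The
proof uses no classification of flat spacetimes, no regular domains and no
barriers. An elementary compactness criterion shows that the volume preserving
mean curvature flow, started at any Cauchy hypersurface, produces one leaf.
The same criterion propagates this leaf through the whole spacetime.
\end{abstract}

\maketitle

\section{Introduction}

A solution of the Einstein equations comes with no preferred time coordinate.
When space is compact, a natural candidate is supplied by the hypersurfaces of
constant mean curvature (CMC), and one would like to know when they exist and
fill the spacetime. Some vacuum spacetimes have no CMC Cauchy hypersurface at
all \cite{CIP}. The general existence theorems therefore need global
information, such as a pair of barriers \cite{Ger,EH} or a condition on the
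causal structure \cite{Gal,Bart}.

For flat spacetimes this information has come from the structure theory begun
by Mess \cite{Mess} and developed by Bonsante \cite{Bon} and Barbot
\cite{Bar}. Building on it, Andersson, Barbot, B\'eguin and Zeghib
\cite{ABBZ} showed that the levels of the cosmological time are barriers in a
weak sense, and deduced the complete description of CMC foliations recalled in
Theorem~\ref{t.main} below. The aim of this paper is to prove that theorem
directly, with neither the structure theory nor an existence theorem for
hypersurfaces of prescribed mean curvature.

Spacetimes are connected and time oriented. A globally hyperbolic flat
spacetime is \emph{maximal}, or MGHF, if it is not a proper open subset of
another one having a Cauchy hypersurface in common with it. We call a smooth
spacelike Cauchy hypersurface a \emph{slice}. If $\nu$ is the future unit
normal of a slice, its shape operator is $A=\nabla\nu$, and we put $K=\tr A$.
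As in \cite{ABBZ}, the mean curvature is $H=-K/(n-1)$, so that expanding
slices have $K>0$ and $H<0$. A \emph{CMC time function} is a time function
whose level of value $c$ is a slice with $H=c$. The \emph{cosmological time}
$\tau(p)$ is the supremum of the lengths of the past directed causal curves
issuing from $p$, and $\widehat\tau$ is its time reverse.

The idea is the following. The volume preserving mean curvature flow keeps a
slice in contact with its initial position and increases its area. In a flat
spacetime it also keeps $|A|$ bounded. A look at the universal cover shows
that the slices with these three properties form a precompact family. So the
flow runs forever and accumulates at a CMC slice. The sign of $K$ on this
slice then decides whether the spacetime is static, expanding or contracting.

\subsection{Statement of results}

Throughout, $M$ is an MGHF spacetime of dimension $n\geq3$ with compact Cauchy
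hypersurfaces. The first result is the existence statement on which the rest
depends.

\begin{theo}\label{t.one}
Every slice of $M$ meets a CMC slice.
\end{theo}

From it we derive the main theorem, which is \cite[Theorem 1.2]{ABBZ}
together with the fact that its three cases are exhaustive.

\begin{theo}\label{t.main}
The CMC slices of $M$ are the leaves of a real analytic foliation of $M$,
which is therefore the only foliation by CMC slices. Exactly one of the
following holds.
\begin{enumerate}
\item $M$ is geodesically complete. The leaves are totally geodesic, and there
is no CMC time function.
\item $M$ is future complete and past incomplete. There is an analytic CMC
time function $\tcmc$ with range $(-\infty,0)$, and
\[
\tau\leq-\frac1{\tcmc}\leq(n-1)\,\tau .
\]
\item $M$ is past complete and future incomplete. There is an analytic CMC
time function $\tcmc$ with range $(0,+\infty)$, and
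$\widehat\tau\leq1/\tcmc\leq(n-1)\,\widehat\tau$.
\end{enumerate}
\end{theo}

In (2) and (3), completeness refers to causal geodesics.

\begin{remark}
The foliation was constructed in \cite{AMT} for $n=3$, given one CMC slice,
and in \cite{And} for slices of hyperbolic type. Barbot \cite[\S12]{Bar}
deduced the general case from his classification. The proof in \cite{ABBZ},
which also gives the comparison with $\tau$, uses the classification to
identify the universal cover with a regular domain. It then bounds the weak
mean curvature of the cosmological levels of such a domain, and applies
Gerhardt's theorem \cite{Ger}, extended to non-smooth barriers (on this
extension see also \cite{GL2}). That bound is neither used nor reproved here.

Two later results give other routes. Bonsante, Seppi and Smillie \cite{BSS}
foliate every regular domain by entire CMC hypersurfaces, again with
cosmological levels as barriers. Galloway and Ling \cite{GL1} obtain a CMC
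slice from Bartnik's theorem \cite{Bart} when the timelike sectional
curvatures are non-positive and the spacetime is future complete. To reach
Theorem~\ref{t.main} by either route one must first know the global structure
of $M$. In our proof, completeness in one time direction is a conclusion.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The volume preserving flow is that of Huisken
\cite{Hui}. In spacetimes it was studied by Ecker and Huisken \cite{EH} and by
Makowski \cite{Mak}, who proves convergence in the presence of barriers. The
convexity of CMC hypersurfaces of Minkowski space is due to Cheng and Yau
\cite{CY} and Treibergs \cite{Tre}; the compact case takes a few lines, which
we include. Propagating one CMC slice by curvature and lapse estimates is the
method of \cite{AMT,And}, and the analytic inverse function theorem is used as
in \cite{ABBZ,BSS}. The first part of Proposition~\ref{p.compact} is a
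relative of the ``no observer horizon'' arguments of \cite{Gal,Bart,GL1}. What
we believe to be new is that proposition as a whole, and the observation that
the flow satisfies its hypotheses automatically.
\end{remark}

\subsection*{Overview of the paper}
Section~\ref{s.prelim} collects standard facts. The compactness criterion,
which is the heart of the argument, is in section~\ref{s.compact}. We apply it
to the flow in section~\ref{s.flow}, and to families of CMC slices in
section~\ref{s.time}. Section~\ref{s.proof} concludes. Apart from basic causal
theory, we quote only the uniqueness of maximal developments, Hawking's
singularity theorem, short time existence for the flow, and the regularity
theory of elliptic and parabolic equations.

\section{Flat spacetimes and their slices}\label{s.prelim}

We put $m=n-1$. We write $|\Sigma|$ for the area of a slice and
$|A|^2=\tr A^2$. In Minkowski space $\RR^{1,m}=\RR e_0\oplus\RR^m$, the
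notation $x\ll x'$ means that $x'-x$ is future timelike.

\subsection{Slices}
Fix a smooth splitting $M=\RR\times S_0$ whose levels are slices and whose
lines $\RR\times\{y\}$ are future timelike \cite{BS}. The slices are exactly
the spacelike graphs of smooth functions $f\colon S_0\to\RR$, and we call $f$
the \emph{height} of the slice. In local coordinates, the second fundamental
form of the graph is $\alpha f_{ij}+\beta_{ij}$, where $\alpha>0$ and
$\beta_{ij}$ are smooth functions of the $1$-jet $(y,f,Df)$ on the open set of
spacelike jets. In particular
\begin{equation}\label{e.graph}
K=a^{ij}(y,f,Df)\,f_{ij}+b(y,f,Df),
\end{equation}
with $(a^{ij})$ positive definite.

The \emph{distance} from a point $p$ to a slice $S$ is the supremum of the
lengths of the causal curves joining $p$ and $S$, in either time direction. It
is finite, and is attained by a geodesic normal to $S$
\cite[Theorem 14.44]{ON}.

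\subsection{The developing map}
Since $M$ is flat, its universal cover $\wt M$ has a local isometry to
$\RR^{1,m}$ which preserves time orientation. Through it, $\Gamma=\pi_1(M)$
acts on $\RR^{1,m}$ by isometries. Let $\wt\Sigma\subset\wt M$ denote the
preimage of a slice $\Sigma$. The next lemma goes back to \cite{Mess}.

\begin{lemma}\label{l.dev}
The developing map identifies $\wt M$ with an open set
$\Omega\subset\RR^{1,m}$ having the following properties.
\begin{enumerate}
\item For every slice, $\wt\Sigma$ is the graph of a function
$u\colon\RR^m\to\RR$ with $|Du|<1$. In particular, any two of its points are
spacelike separated.
\item If $x^-\ll x\ll x^+$ and $x^\pm\in\Omega$, then $x\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypersurface $\wt\Sigma$ is connected and complete. Its projection to
$\RR^m$ is a local diffeomorphism which does not decrease lengths, hence a
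covering, hence a diffeomorphism. Each maximal integral curve of the pull-back
of $e_0$ meets the Cauchy hypersurface $\wt\Sigma$, so distinct curves develop
into distinct vertical lines. Thus the developing map is injective, (1) holds,
and $\Omega$ meets every vertical line in an interval.

In (2), each of $x^\pm$ lies on a lifted slice. The point $x$ is above the
first of these graphs and below the second, so it lies on a vertical segment
with both ends in $\Omega$.
\end{proof}

\subsection{Maximality}
We use the theorem of Choquet-Bruhat and Geroch \cite{CBG} in the following
form (see \cite[\S2.2]{And} for the flat case). If a flat spacetime contains a
slice $\Sigma$ of $M$ as a Cauchy hypersurface, with the same metric and shape
operator, then it embeds isometrically in $M$ by a map which is the identity
on $\Sigma$ and preserves time orientation.

\begin{lemma}\label{l.collar}
Let $\Sigma$ be a slice, and let $I\ni0$ be an open interval such that $1+rA$
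is invertible on all of $\Sigma$ for $r\in I$. Then $y+r\nu(y)\in\Omega$ for
all $y\in\wt\Sigma$ and $r\in I$.
\end{lemma}

\begin{proof}
The map $(r,y)\mapsto y+r\nu(y)$ pulls the Minkowski metric back to
\[
-dr^2+\la(1+rA)\,\cdot\,,(1+rA)\,\cdot\,\ra .
\]
So this is a flat metric on $I\times\Sigma$, and it induces the given data on
$\{0\}\times\Sigma$. That hypersurface is Cauchy because $\Sigma$ is compact.
Hence $I\times\Sigma$ embeds in $M$, and the normal geodesics of $\Sigma$ in
$M$ are defined on $I$.
\end{proof}

\subsection{Variation formulas}
For a spacelike hypersurface of a flat spacetime, the Gauss and Codazzi
equations give Simons' identity
\begin{equation}\label{e.simons}
\Delta A=\nabla^2K+|A|^2A-KA^2 .
\end{equation}
If the hypersurface moves with velocity $\phi\nu$, its shape operator and its
area element $d\mu$ vary according to
\begin{equation}\label{e.var}
\dot A=\nabla^2\phi-\phi A^2,\qquad
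\dot K=\Delta\phi-|A|^2\phi,\qquad
(d\mu)\dot{}=\phi K\,d\mu .
\end{equation}
These standard formulas can be found in \cite{EH} and \cite[\S3]{Mak}.

\section{A compactness criterion}\label{s.compact}

Fix a slice $S$. For $C>0$, let $\mathcal F(S,C)$ be the set of slices
$\Sigma$ which lie within distance $C$ of $S$ and satisfy
\[
|A|\leq C,\qquad|\Sigma|\geq1/C .
\]
The set of points within distance $C$ of $S$ need not be compact, since it may
reach the singularity. The two further conditions keep $\Sigma$ away from the
singularity, and keep its tangent planes away from the light cone.

\begin{prop}\label{p.compact}
\leavevmode
\begin{enumerate}
\item There is $R>0$ such that every slice which meets $S$ lies within
distance $R$ of $S$.
\item The future unit normals of all the slices in $\mathcal F(S,C)$ lie in
one compact subset of $TM$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a compact set $F\subset\wt S$ with $\Gamma F=\wt S$. Since the distance
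to $S$ is attained by a normal geodesic, every point $p\in M$ has a lift of
the form
\begin{equation}\label{e.lift}
y+r\nu_S(y),\qquad y\in F,\quad|r|=\operatorname{dist}(p,S).
\end{equation}

(1) As $F$ is compact, there is $R$ such that the vector $y+r\nu_S(y)-z$ is
timelike whenever $y,z\in F$ and $|r|\geq R$. If $\Sigma$ meets $S$, then
$\wt\Sigma$ contains a point $z\in F$. No point of $\wt\Sigma$ is timelike
separated from $z$, so $|r|<R$ in \eqref{e.lift} for every $p\in\Sigma$.

(2) Let $Q\subset\RR^{1,m}$ be the compact set of the points $y+r\nu_S(y)$
with $y\in F$ and $|r|\leq C$. Let $B\subset\RR^m$ be a ball containing the
projection of $Q$. Take $\Sigma\in\mathcal F(S,C)$, write $\wt\Sigma$ as the
graph of $u$, and put
\[
w=-\la\nu,e_0\ra=(1-|Du|^2)^{-1/2}.
\]
By \eqref{e.lift}, $\wt\Sigma\cap Q$ projects onto $\Sigma$. Therefore
\[
\frac1C\leq|\Sigma|\leq\int_B\frac{dx}{w},
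\]
and $w\leq C\operatorname{vol}(B)$ at some point of $B$. Next, for $X$ tangent
to $\wt\Sigma$ we have $dw(X)=-\la AX,e_0\ra$, and the tangential part of
$e_0$ has norm $\sqrt{w^2-1}$. Hence $|dw(X)|\leq Cw|X|$. Since $|X|$ is at
most the Euclidean length of the projection of $X$, the function $\log w$ is
$C$-Lipschitz on $\RR^m$. We conclude that
\[
w\leq C\operatorname{vol}(B)\,e^{C\operatorname{diam}B}\quad\text{on }B .
\]

Thus the pairs $(x,\nu(x))$, with $\Sigma\in\mathcal F(S,C)$ and
$x\in\wt\Sigma\cap Q$, form a bounded subset of $\RR^{1,m}\times\RR^{1,m}$. It
remains to see that its closure lies over $\Omega$. Let $(x,\nu)$ be a limit
of such pairs $(x_k,\nu_k)$, and put $\varepsilon=1/(2C)$. By
Lemma~\ref{l.collar}, the points $x_k\pm\varepsilon\nu_k$ belong to $\Omega$.
Since $\nu$ is a future unit vector,
\[
x_k-\varepsilon\nu_k\ll x\ll x_k+\varepsilon\nu_k
\]
for large $k$. So $x\in\Omega$ by Lemma~\ref{l.dev}(2).
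\end{proof}

\begin{coro}\label{c.limit}
The heights of the slices in $\mathcal F(S,C)$ are bounded in $C^2$, and their
$1$-jets stay in a compact set of spacelike jets. In particular the areas are
bounded. If $\Sigma_k\in\mathcal F(S,C)$ and $c_k\in\RR$ satisfy
$\int_{\Sigma_k}(K-c_k)^2\,d\mu\to0$, then along a subsequence $c_k\to c$ and
$\Sigma_k$ converges in $C^1$ to a slice with $K=c$.
\end{coro}

\begin{proof}
The assertion on $1$-jets restates Proposition~\ref{p.compact}(2), and the
bound on $|A|$ then bounds the second derivatives. The $c_k$ are bounded,
because $K$ is bounded and $|\Sigma_k|\geq1/C$. Along a subsequence,
$c_k\to c$, and the heights converge in $C^1$ and weakly in $W^{2,2}$ to a
function $f\in C^{1,1}$ with spacelike graph. The operator \eqref{e.graph} is
affine in the second derivatives, so $f$ solves $K=c$ almost everywhere. This
is a linear elliptic equation for $f$ with Lipschitz coefficients, and $f$ is
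smooth by elliptic regularity \cite[Theorem 9.19]{GT} and bootstrapping.
\end{proof}

\section{The volume preserving flow, Proof of Theorem~\ref{t.one}}
\label{s.flow}

Let $S$ be a slice. We move it with velocity $\phi\nu$, where
\begin{equation}\label{e.flow}
\phi=K-\overline K,\qquad
\overline K=\frac1{|\Sigma_s|}\int_{\Sigma_s}K\,d\mu .
\end{equation}
From any initial slice, this parabolic flow has a unique smooth solution for a
short time \cite[\S11]{Mak}; this is a local fact, which involves no barriers.
Let $(\Sigma_s)_{0\leq s<T}$ be the maximal solution with $\Sigma_0=S$.

\subsection*{The flow stays in some $\mathcal F(S,C)$}
Since $\int\phi\,d\mu=0$, the signed volume between $S$ and $\Sigma_s$ remains
zero. Two disjoint slices enclose a non-zero volume, so $\Sigma_s$ meets $S$.
By Proposition~\ref{p.compact}(1), it lies within distance $R$ of $S$.

The area does not decrease, because
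\begin{equation}\label{e.area}
\frac{d}{ds}|\Sigma_s|=\int_{\Sigma_s}\phi K\,d\mu
=\int_{\Sigma_s}(K-\overline K)^2\,d\mu .
\end{equation}

Finally, \eqref{e.simons} and \eqref{e.var} give
\[
(\partial_s-\Delta)K=-|A|^2(K-\overline K),\qquad
(\partial_s-\Delta)A=-|A|^2A+\overline KA^2 .
\]
By the first equation and the maximum principle, $\max K$ does not increase
and $\min K$ does not decrease. So $|\overline K|\leq\max_S|K|$. The second
equation yields
\[
\tfrac12(\partial_s-\Delta)|A|^2\leq|A|^3\bigl(|\overline K|-|A|\bigr),
\]
whence $|A|\leq\max(\max_S|A|,\max_S|K|)$ for all $s$. Thus all the $\Sigma_s$
belong to $\mathcal F(S,C)$ for a single constant $C$.

\subsection*{The flow exists for all time}
Suppose that $T<\infty$. The height $f$ of $\Sigma_s$ satisfies
\[
\partial_sf=e\,(a^{ij}f_{ij}+b-\overline K),
\]
where $e>0$ is a smooth function of $(y,f,Df)$. By Corollary~\ref{c.limit},
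the equation is uniformly parabolic, and $D^2f$ and $\partial_sf$ are bounded.
By interpolation, $Df$ is uniformly H\"older continuous in $(y,s)$. Also
$\overline K$ is Lipschitz in $s$, by \eqref{e.area} and the identity
$\frac d{ds}\int K\,d\mu=\int(K^2-|A|^2)\phi\,d\mu$. The linear Schauder
estimates \cite[Chapter IV]{Lie}, applied to the equation and to its
derivatives in $y$, now bound all spatial derivatives of $f$ on $[T/2,T)$. So
$\Sigma_s$ converges smoothly to a slice as $s\to T$, and the flow can be
restarted there. This contradicts the maximality of $T$.

\subsection*{Passage to the limit}
The areas $|\Sigma_s|$ are bounded, by Corollary~\ref{c.limit}. In view of
\eqref{e.area}, there are times $s_k$ at which
$\int(K-\overline K)^2\,d\mu\to0$. By the same corollary, a subsequence of the
$\Sigma_{s_k}$ converges to a CMC slice. It meets $S$, since each
$\Sigma_{s_k}$ does. \qed

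\section{From one CMC slice to a CMC time function}\label{s.time}

\begin{lemma}\label{l.convex}
On a slice with constant $K\geq0$ we have $A\geq0$, and consequently
$K^2/m\leq|A|^2\leq K^2$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the minimum of $\la Av,v\ra$ over the unit tangent bundle,
attained at an eigenvector $v$. Extend $v$ by parallel transport along radial
geodesics. The function $\la Av,v\ra$ has a minimum at the base point, so
there, by \eqref{e.simons},
\[
0\leq\la(\Delta A)v,v\ra=|A|^2\lambda-K\lambda^2 .
\]
This is impossible if $\lambda<0$.
\end{proof}

\begin{defi}
A \emph{CMC family} is a smooth family of slices $(\Sigma_t)_{t\in J}$, with
$J\subset(0,+\infty)$ an open interval, such that $K=m/t$ on $\Sigma_t$.
\end{defi}

\begin{lemma}\label{l.family}
\leavevmode
\begin{enumerate}
\item The normal speed $N$ of a CMC family satisfies $1/m\leq N\leq1$. So the
family foliates an open set $U$, on which the metric takes the form
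\begin{equation}\label{e.metric}
-N^2dt^2+g_t,\qquad 1/m\leq N\leq1,
\end{equation}
with $g_t$ the induced metric of $\Sigma_t$.
\item Every CMC slice contained in $U$ is a member of the family.
\item Every slice with constant $K>0$ is a member of a CMC family for which
$t\colon U\to J$ is real analytic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{e.var} and Lemma~\ref{l.convex},
\[
-\Delta N+|A|^2N=\frac m{t^2},\qquad
\frac m{t^2}\leq|A|^2\leq\frac{m^2}{t^2}.
\]
Evaluate the equation at a maximum and at a minimum of $N$.

(2) Let $t_-$ and $t_+$ be the minimum and the maximum of $t$ on the given
slice. It touches $\Sigma_{t_-}$ from the future and $\Sigma_{t_+}$ from the
past. Hence $m/t_-\leq K\leq m/t_+$, which forces $t_-=t_+$.

(3) We use Morrey's theorem \cite{Mor} that $C^{2,\alpha}$ solutions of
analytic elliptic systems are analytic. It shows first that the given slice
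$\Sigma$, on which $K=K_0$ say, is analytic. For small $f$, let
$\mathcal K[f]$ be the value of $K$ on the normal graph
$y\mapsto\exp_y(f(y)\nu(y))$. This is an analytic function of the $2$-jet of
$f$, so it extends to a holomorphic map from a neighbourhood of $0$ in
$C^{2,\alpha}(\Sigma,\CC)$ to $C^{0,\alpha}(\Sigma,\CC)$. Its differential at
$0$ is $\Delta-|A|^2$, which is invertible since $|A|^2>0$. The inverse
function theorem gives small solutions $f_z$ of $\mathcal K[f_z]=z$, for
$z\in\CC$ near $K_0$. They depend holomorphically on $z$, and by uniqueness
they are real for real $z$. The function $f(z,y)=f_z(y)$ is harmonic in $z$,
so it also solves
\[
\Delta_zf+\mathcal K[f]=z .
\]
For $z$ near $K_0$, this is an analytic elliptic system for the real and
imaginary parts of $f$, in the variables
$(\operatorname{Re}z,\operatorname{Im}z,y)$. Hence $f$ is jointly analytic.
The normal graphs of $f_{m/t}$ form a CMC family, and $t$ is analytic because
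$N>0$.
\end{proof}

\begin{prop}\label{p.time}
Suppose that $M$ has a slice with constant $K>0$. Then $M$ is foliated by a
CMC family with $J=(0,+\infty)$. The function $t$ is analytic and satisfies
$\tau\leq t\leq m\tau$. Moreover, $M$ is future complete and past incomplete.
\end{prop}

\begin{proof}
By Lemma~\ref{l.family}(2), two CMC families with a common member agree near
that member, and hence wherever both are defined. So the given slice
$S=\Sigma_{t_0}$ belongs to a maximal CMC family $(\Sigma_t)_{t\in J}$. By
Lemma~\ref{l.family}(3), $t$ is analytic on its union $U$.

\smallskip\noindent\emph{The interval $J$ is $(0,+\infty)$.}
Suppose that $J$ has an endpoint $t_*\in(0,+\infty)$. By \eqref{e.metric},
$\Sigma_t$ lies within distance $|t-t_0|$ of $S$. By Lemma~\ref{l.convex} and
\eqref{e.var},
\[
|A|\leq\frac mt,\qquad0\leq\frac d{dt}\log|\Sigma_t|\leq\frac mt .
\]
So the $\Sigma_t$ with $t$ between $t_0$ and $t_*$ belong to one set
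$\mathcal F(S,C)$. Corollary~\ref{c.limit} gives $t_k\to t_*$ such that
$\Sigma_{t_k}$ converges to a slice with $K=m/t_*$. A CMC family through this
slice fills a neighbourhood of it, and so has $\Sigma_{t_k}$ as a member for
large $k$. It therefore extends our family beyond $t_*$, a contradiction.

\smallskip\noindent\emph{The set $U$ is all of $M$.}
A point $p\notin U$ is either in the future of every leaf or in the past of
every leaf. In the first case, for $t>t_0$ take a point of $\Sigma_t$ in the
past of $p$. By \eqref{e.metric}, the curve orthogonal to the leaves which
joins it to $S$ has length at least $(t-t_0)/m$. So $p$ is at infinite
distance from $S$, which is absurd. In the second case, fix a timelike curve
ending at $p$, of length $\ell>0$. It can be prolonged until it reaches any
given $\Sigma_t$. By Hawking's theorem \cite[Theorem 14.55A]{ON}, when the
Ricci curvature vanishes, a future directed timelike curve ending on a slice
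with $K=m/t>0$ has length at most $t$. So $\ell\leq t$ for all $t>0$, which is
again absurd.

\smallskip\noindent\emph{Comparison with $\tau$.}
The expression \eqref{e.metric} now holds on all of $M$. Since $N\leq1$, every
past directed causal curve from $p$ has length at most $t(p)$. Since
$N\geq1/m$, the one orthogonal to the leaves has length at least $t(p)/m$.
Thus $\tau\leq t\leq m\tau$. In particular $M$ is past incomplete.

\smallskip\noindent\emph{Future completeness.}
Fix $y\in\wt S$. As $A\geq0$ on $S$, Lemma~\ref{l.collar} shows that
$y+r\nu(y)\in\Omega$ for all $r\geq0$. Every point of $\RR^{1,m}$ is in the
timelike past of some point of this ray. By Lemma~\ref{l.dev}(2), the open set
$\Omega$ therefore contains the causal future in $\RR^{1,m}$ of each of its
points. Hence future directed causal geodesics are complete.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

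Theorem~\ref{t.one} provides a slice $\Sigma$ on which $K$ is constant.

If $K>0$, apply Proposition~\ref{p.time}. The leaf $\Sigma_t$ has $H=-1/t$, so
$\tcmc=-1/t$ is an analytic CMC time function with range $(-\infty,0)$, and
all of (2) holds. By Lemma~\ref{l.family}(2), the leaves are the only CMC
slices. If $K<0$, the same argument with the time orientation reversed gives
(3).

If $K=0$, then $A=0$ by Lemma~\ref{l.convex}. So $\wt\Sigma$ is a spacelike
hyperplane, and $\Omega=\RR^{1,m}$ by Lemma~\ref{l.collar}. The group $\Gamma$
preserves this hyperplane and its normal. Hence $M$ is the metric product
$\RR\times\Sigma$, which is geodesically complete. The levels of the
coordinate $r\in\RR$ form an analytic foliation by totally geodesic slices. On
any slice we have $\Delta r=K\,dr(\nu)$, with $dr(\nu)>0$. If $K$ is constant,
integration gives $K=0$, so $r$ is harmonic and therefore constant. Thus the
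levels of $r$ are the only CMC slices. They all have $H=0$, so no CMC time
function exists, and (1) holds.

The three cases exclude one another, because their completeness properties
differ. \qed

\end{document}
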